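\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Convexity and Thimm's Trick: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lane proved that a proper map built by Thimm's trick on a connected Hamiltonian $G$-manifold has convex image and connected fibres, and that its restriction to an open dense subset is a proper momentum map for a torus action. We give a short, self-contained proof by showing directly that preimages of convex sets are connected. It uses Sard's theorem and Morse--Bott theory, and needs no earlier convexity theorem, symplectic normal form, extension theorem or openness property. We also show that these maps need not be open onto their images, which answers a question of Lane.
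\end{abstract}

\maketitle

\section{Introduction}

Let a torus $T$ act on a connected symplectic manifold $N$ with momentum map $\mu$. One calls $N$ a \emph{proper Hamiltonian $T$-manifold} if $\mu$ takes values in a convex set and is proper as a map into that set. In this situation $\mu$ has convex image and connected fibres, and is open onto its image \cite[Theorem 30]{bk}. For compact $N$ the convexity theorem goes back to Atiyah \cite{atiyah} and Guillemin--Sternberg \cite{gs-convexity}.

Now let $G$ be a compact connected Lie group and $(M,\omega,\Phi)$ a connected Hamiltonian $G$-manifold. Take closed connected subgroups $H_1,\dots,H_d$ such that, for all $i$ and $j$,
\begin{equation}\label{condition}
[\fh_i,\fh_j]\subseteq\fh_i\quad\text{or}\quad[\fh_i,\fh_j]\subseteq\fh_j .
\end{equation}
Sweeping the momentum map of each $H_k$ into a Weyl chamber gives a continuous map $F=(F_1,\dots,F_d)$. This construction combines Thimm's trick \cite{thimm} with the action coordinates of Guillemin and Sternberg \cite{gs}, and it includes the Gelfand--Zeitlin systems. In general $F$ is not smooth, but it generates an action of a torus $T'$ on an open dense set $\cU\subseteq M$ (see Section \ref{s:thimm} for the definitions). Our purpose is to give a simpler proof of the main theorem of \cite{lane}.

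\begin{theorem}[Lane]\label{main}
Assume that $F$ is proper. Then
\begin{enumerate}
\item $F|_{\cU}$ makes $\cU$ a proper Hamiltonian $T'$-manifold,
\item the image $F(M)$ is convex, and
\item every fibre of $F$ is connected.
\end{enumerate}
\end{theorem}

The proof in \cite{lane} imports four results: the principal stratum theorem with a codimension estimate, the Guillemin--Sternberg action, Thimm's identity for Poisson brackets, and the abelian convexity theorem. The cited proof of the last rests on the local normal form and a local-to-global principle. Lane then adds two arguments. One uses an exhaustion and the Whitney extension theorem to make the torus actions commute \cite[Proposition 4]{lane}. The other is a point-set lemma which uses openness of $F|_{\cU}$ to reach the fibres outside $\cU$ \cite[Lemma 4]{lane}.

Both added arguments can be dropped. The tori commute because a group normalizing $H_i$ acts on $\fh_i$ by inner automorphisms. For the rest, we follow the single property
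\begin{equation}\label{property}
\text{the preimage of every convex set is connected.}
\end{equation}
It passes from $\cU$ to $M$ by a nested intersection, and it gives (2) and (3) together. A reader who grants Lane's imported results therefore needs only the two short proofs in Section \ref{s:thimm}.

The imports can be dropped as well. Thimm's identity is not used, and Section \ref{s:actions} proves what we need of the other three. The principal stratum theorem and the abelian case of \eqref{property} both come from one observation (Lemma \ref{partition}): a connected manifold cannot be cut into several open pieces by sets of codimension two. We apply it first to the preimages of the strata of a Weyl chamber, and then to the stable manifolds of a generic convex function of the momentum map. Beyond basic facts about compact groups and their actions, the whole proof uses only Sard's theorem and the stable manifolds of a Morse--Bott function.

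Several ideas are borrowed. The plan of working on $\cU$ first, and connecting $\cU$ by a codimension count, is Lane's. For one group this plan appears in \cite{lmtw}, and limiting arguments like ours, with balls in place of segments, appear in \cite{lt,lmtw}. Property \eqref{property} is Knop's notion of convexity \cite{knop}. Proposition \ref{principal} is known \cite{hnp,lmtw}; we use the same cross-sections as \cite{lmtw}, but not their symplectic structure or the principal orbit type. Proposition \ref{action} is from \cite{gs}, and \cite{feher} has a recent account by a related gradient computation. Deducing connectedness from even Morse indices is Atiyah's idea \cite{atiyah}. Morse theory for convex functions of a momentum map is due to Kirwan \cite{kirwan}, and Paradan \cite{paradan} used a generic shift to make the critical set of the norm square smooth. Hoffman and Lane \cite{hl} prove convexity properties of other collective systems by toric contraction. We know of no other later proof of Theorem \ref{main}.

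Section \ref{s:actions} treats one group at a time. Section \ref{s:thimm} constructs the action of $T'$ and proves Theorem \ref{main}. Section \ref{s:example} gives an example in which $F$ is not open onto its image.

\section{Hamiltonian Group Actions}\label{s:actions}

\subsection{Basic Definitions}

Manifolds are Hausdorff and second countable, and the empty set counts as connected. An invariant inner product identifies $\fg^*$ with $\fg$, and we write $g\cdot X$ for the adjoint action. A \emph{momentum map} is then an equivariant map $\Phi\colon M\to\fg$ with
\begin{equation}\label{momentum}
\iota_{\underline X}\omega=d\langle\Phi,X\rangle\qquad(X\in\fg),
\end{equation}
where $\underline X$ is the vector field generated by $X$. Recall that each component of the fixed point set of a compact group is a submanifold, whose tangent spaces consist of the fixed vectors.

\begin{definition}
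A subset of a manifold is \emph{thin} if it can be covered by countably many submanifolds of codimension at least $2$.
\end{definition}

Thinness is a local property and is preserved by countable unions. The complement of a thin set in a connected manifold is dense. It is also connected, since by Sard's theorem a generic path between two of its points misses the thin set.

\begin{lemma}\label{partition}
Let a non-empty connected manifold be partitioned into countably many sets, each of which is the union of an open set and a thin set. Then exactly one of them has non-empty interior, and this interior has thin complement.
\end{lemma}

\begin{proof}
The interiors are disjoint open sets. Their union has thin complement, so it is non-empty and connected.
\end{proof}

\subsection{Properties of the Sweeping Map}

Fix a closed Weyl chamber $\ft_+\subseteq\fg$. The \emph{sweeping map} $s\colon\fg\to\ft_+$ is the continuous map sending $\xi$ to the point where $G\cdot\xi$ meets $\ft_+$. The \emph{strata} of $\ft_+$ are its relatively open faces. We use the following standard facts \cite[Chapter 3]{dk}. All points of a stratum $\tau$ have the same stabilizer $G_\tau$, which is connected. Let $T_\tau$ be the identity component of the centre of $G_\tau$. Then $\tau$ is cut out of $\ft_\tau$ by finitely many strict linear inequalities, and $G/G_\tau\times\tau\to\fg$ is an embedding with image $s^{-1}(\tau)$.

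Let $(M,\omega,\Phi)$ be a connected Hamiltonian $G$-manifold, and put $\lambda=s\circ\Phi$ and $M_\tau=\lambda^{-1}(\tau)$.

\begin{proposition}\label{principal}
There is a unique stratum $\sigma$ such that $\lambda(M)$ meets $\sigma$ and lies in $\overline\sigma$. The set $M_\sigma$ is open and has thin complement.
\end{proposition}

We call $\sigma$ the \emph{principal stratum}.

\begin{proof}
We claim that each $M_\tau$ is the union of an open set and a thin set. Granting this, Lemma \ref{partition} gives a stratum $\sigma$ for which $M_\sigma$ has thin complement. By density $\lambda(M)\subseteq\overline\sigma$, and $M_\sigma$ is open because $\sigma$ is open in $\overline\sigma$. Uniqueness holds because two strata, each meeting the closure of the other, are equal.

To prove the claim, put $L=G_\tau$ and $K=[L,L]$. Then $\fl=\ft_\tau\oplus\fk$ with $\fk$ semisimple. Let $\fm=\fl^\perp$ and
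$$B=\{\xi\in\tau+\fk:\ \ad_\xi\text{ is invertible on }\fm\},\qquad Y=\Phi^{-1}(B).$$
The set $B$ is an $L$-invariant neighbourhood of $\tau$ in $\fl$. For $y\in Y$, equivariance gives $d\Phi_y(\underline X)=[X,\Phi(y)]$, so $d\Phi_y$ maps $\fm\cdot y$ isomorphically onto $\fm$. Hence $Y$ is a submanifold, $T_yM=T_yY\oplus\fm\cdot y$, and $G\times_LY\to M$ is a local diffeomorphism.

Let $\Psi$ be the $\fk$-component of $\Phi$. Its zero set in $Y$ is $Z=\Phi^{-1}(\tau)$, and $M_\tau=G\cdot Z$. We consider two kinds of points of $Z$.

\begin{enumerate}[(a)]
\item \emph{Points $y$ not fixed by $K$.} Here $\dim K\cdot y\geq2$, since the orthogonal complement of a codimension one subalgebra of $\fk$ would be central. By \eqref{momentum}, $d\Psi_y$ has rank $\dim K\cdot y$. It vanishes on $\fm\cdot y$, so it has the same rank on $T_yY$. Thus near $y$ the set $Z$ lies in a codimension $2$ submanifold of $Y$.
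\item \emph{Points fixed by $K$.} All of $Y^K$ lies in $Z$, since $K$ fixes no non-zero vector of $\fk$. No component of $Y^K$ has codimension $1$ in $Y$, since a compact connected group acts trivially on a line. So each component is open or thin in $Y$.
\end{enumerate}

Let $O$ be the union of the open components of $Y^K$. Then $Z\setminus O$ is thin in $Y$, and both $O$ and $Z\setminus O$ are $L$-invariant. Locally $G\times_LY$ is the product of $Y$ with an open subset of $G/L$. Therefore $G\cdot O$ is open and $G\cdot(Z\setminus O)$ is thin in $M$.
\end{proof}

On $M_\sigma$ the map $\lambda$ is smooth, and locally $\Phi(m)=g(m)\cdot\lambda(m)$ for a smooth $G$-valued map $g$. Define
\begin{equation}\label{star}
t*m=\big(g(m)\,t\,g(m)^{-1}\big)\cdot m\qquad(t\in T_\sigma).
\end{equation}
Since $T_\sigma$ is central in $G_\sigma$, this does not depend on the choice of $g$. It leaves $\Phi(m)$ unchanged, so it is a smooth action of $T_\sigma$ on $M_\sigma$.

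\begin{proposition}\label{action}
The action \eqref{star} is Hamiltonian, with momentum map $\lambda$.
\end{proposition}

\begin{proof}
For $X\in\ft_\sigma$, differentiate $\langle\lambda,X\rangle=\langle\Phi,g\cdot X\rangle$. The derivative of $g$ contributes $\langle\lambda,[g^{-1}dg,X]\rangle$, which vanishes because $[\lambda,X]=0$. So $d\langle\lambda,X\rangle_m=\langle d\Phi_m,g(m)\cdot X\rangle$. By \eqref{momentum}, the Hamiltonian vector of $\langle\lambda,X\rangle$ at $m$ is the value of $\underline{g(m)\cdot X}$ at $m$, and this is the generator of \eqref{star}.
\end{proof}

\subsection{Convex Functions of a Torus Momentum Map}

In this subsection $N$ is a connected Hamiltonian $T$-manifold, where $T$ is a torus. We assume that its momentum map $\mu$ takes values in an open cone
$$\sigma=\{x\in\ft:\ell_1(x)>0,\dots,\ell_r(x)>0\},$$
where the $\ell_j$ are linear forms and $r\geq0$.

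A smooth function is \emph{Morse--Bott} if the components of its critical set are submanifolds and its Hessian is non-degenerate in the directions normal to them.

\begin{lemma}\label{generic}
Let $\phi\colon\sigma\to\mathbb R$ be smooth with positive definite Hessian. For almost every $v\in\ft$, the function $f=\phi\circ\mu+\langle\mu,v\rangle$ is Morse--Bott and all its indices are even.
\end{lemma}

\begin{proof}
For each of the countably many subtori $S\subseteq T$, consider the map $N^S\to\ft/\fs$ induced by $-\nabla\phi\circ\mu$. By Sard's theorem, almost every $v$ projects to a regular value of all these maps. Fix such a $v$ and put $\beta=\nabla\phi\circ\mu+v$. Then
$$P_S=\{m\in N^S:\beta(m)\in\fs\}$$
is a submanifold near each of its points, and $T_mP_S\supseteq T_mN^S\cap\ker d\mu_m$.

We have $df_m=\langle d\mu_m,\beta(m)\rangle$. By \eqref{momentum}, $m$ is critical exactly when the vector field generated by $\beta(m)$ vanishes at $m$. So every point of every $P_S$ is critical. Conversely, a critical point $m$ lies in $P_S$, where $S$ is the closure of $\exp(\mathbb R\beta(m))$. Fix such $m$ and $S$.

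Let $A$ be the linearization at $m$ of the vector field generated by $\beta(m)$. The chain rule and \eqref{momentum} give
$$\Hess_mf(u,w)=\omega(Au,w)+\Hess_{\mu(m)}\phi\,(d\mu_mu,d\mu_mw).$$
Write $T_mN=T_mN^S\oplus E$ with $E$ an $S$-invariant complement. The first term has kernel $\ker A=T_mN^S$, so it is non-degenerate on $E$. The second term is positive semidefinite with kernel $\ker d\mu_m$. This kernel contains $E$, because $d\mu_m$ is $S$-invariant. The Hessian is therefore the direct sum of the first term on $E$ and the second term on $T_mN^S$.

It follows that the kernel of the Hessian is $T_mN^S\cap\ker d\mu_m\subseteq T_mP_S$. So the Hessian is non-degenerate normal to $P_S$, and by the implicit function theorem the critical set equals $P_S$ near $m$. Finally, with respect to an $S$-invariant inner product, the negative space of the Hessian is an $S$-invariant subspace of $E$. A real representation of a torus with no non-zero fixed vector has even dimension, so the index is even.
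\end{proof}

We use the following standard fact (see \cite[\S1]{ab} or \cite{austin-braam}). Let $f$ be a Morse--Bott function whose sublevel sets $\{f\leq c\}$ are compact, and choose a Riemannian metric. Then every downward gradient trajectory converges to a critical point. The points flowing to a critical component $P$ form an immersed submanifold $W_P$, whose codimension is the index of $P$.

\begin{proposition}\label{abelian}
If $\mu\colon N\to\sigma$ is proper, then $\mu^{-1}(C)$ is connected for every open convex set $C\subseteq\ft$.
\end{proposition}

\begin{proof}
Let $m_0,m_1\in\mu^{-1}(C)$ and $a_i=\mu(m_i)$. The segment $[a_0,a_1]$ lies in the interior of a closed ellipsoid contained in $C$. Write this ellipsoid as $\{q\leq0\}$, where $q$ is a quadratic polynomial with positive definite Hessian. Choose $\varepsilon>0$ so small that
$$\phi=q+\varepsilon\sum_j\frac1{\ell_j}$$
is negative at $a_0$ and $a_1$. The function $\phi$ has positive definite Hessian on $\sigma$, and $\phi\geq q$. Take $v$ as in Lemma \ref{generic}, so small that $\phi+\langle\cdot,v\rangle$ is still negative at $a_0,a_1$ and the ellipsoid $\{q+\langle\cdot,v\rangle\leq0\}$ still lies in $C$. Then $f=\phi\circ\mu+\langle\mu,v\rangle$ satisfies
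$$m_0,m_1\in\{f<0\}\subseteq\mu^{-1}(C),$$
and it suffices to show that $\{f<0\}$ is connected.

The function $\phi+\langle\cdot,v\rangle$ tends to $+\infty$ at infinity and at the boundary of $\sigma$. Since $\mu$ is proper, $f$ has compact sublevel sets. The sets $W_P$ therefore partition $N$. As no index equals $1$, each is open or thin. By Lemma \ref{partition} there is exactly one critical component $P_0$ of index $0$. Each component of $\{f<0\}$ contains a local minimum of $f$, so it meets $P_0$. It then contains $P_0$, because $P_0$ is connected and $f$ is constant on it. Hence there is only one component.
\end{proof}

\begin{remark}
Proposition \ref{abelian} also follows at once from the abelian convexity theorem. Indeed, under a proper map with connected fibres, connected subsets of the image have connected preimages. Openness of $\mu$ plays no role on either route.
\end{remark}

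\section{Thimm's Trick}\label{s:thimm}

Let $(M,\omega,\Phi)$ be a connected Hamiltonian $G$-manifold, and let $H_1,\dots,H_d$ be closed connected subgroups satisfying \eqref{condition}. Write $p_k\colon\fg\to\fh_k$ for the orthogonal projection and $s_k$ for a sweeping map of $H_k$. Then $\Phi_k=p_k\circ\Phi$ is a momentum map for $H_k$, and we set
$$F_k=s_k\circ\Phi_k,\qquad F=(F_1,\dots,F_d).$$
Let $\sigma_k$ be the principal stratum for the action of $H_k$, and let $U_k=F_k^{-1}(\sigma_k)$. By Proposition \ref{action}, $F_k$ generates an action of $T_{\sigma_k}$ on $U_k$. Put
$$\sigma=\prod_k\sigma_k,\qquad T'=\prod_kT_{\sigma_k},\qquad\cU=F^{-1}(\sigma)=\bigcap_kU_k.$$
Thus $\sigma$ is an open polyhedral cone in the Lie algebra $\ft'$ of $T'$, and $F(M)\subseteq\overline\sigma\subseteq\ft'$.

\begin{lemma}\label{commute}
The tori $T_{\sigma_k}$ preserve $\cU$ and their actions on it commute. The resulting action of $T'$ has momentum map $F|_{\cU}$.
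\end{lemma}

\begin{proof}
Take two indices, possibly equal, ordered so that $[\fh_i,\fh_j]\subseteq\fh_i$. For $X\in\fh_j$ and $A,B\in\fh_i$ we have $[X-p_iX,A]\in\fh_i$ and
$$\langle[X-p_iX,A],B\rangle=\langle X-p_iX,[A,B]\rangle=0.$$
So $X$ acts on $\fh_i$ as $p_iX$ does. Since $H_j$ preserves $\fh_i$, it commutes with $p_i$, and hence $\Phi_i(\exp X\cdot m)=\exp(p_iX)\cdot\Phi_i(m)$. This shows that $F_i$ is $H_j$-invariant.

By \eqref{star}, $T_{\sigma_j}$ moves points within their $H_j$-orbits, so it preserves $F_i$. Invariance also means that $F_i$ Poisson commutes with $\Phi_j$ on $U_i$, so $T_{\sigma_i}$ preserves $\Phi_j$ and therefore $F_j$. Thus every torus preserves $F$, and hence $\cU$. In particular the components of $F$ Poisson commute on $\cU$, so their flows commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Proposition \ref{principal}, $\cU$ is open with thin complement, so it is dense and connected. It is a Hamiltonian $T'$-manifold by Lemma \ref{commute}. Since $F$ is proper and $\cU=F^{-1}(\sigma)$, the map $F|_{\cU}\colon\cU\to\sigma$ is proper.

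\vspace{.5em}

\noindent(2) and (3). Let $a,b\in F(M)$, and let $C_n\subseteq\ft'$ be the open $1/n$-neighbourhood of the segment $[a,b]$. By Proposition \ref{abelian}, $\cU\cap F^{-1}(C_n)$ is connected, and so is its closure $A_n$ in $M$. Since $\cU$ is dense and $F^{-1}(C_n)$ is open,
$$F^{-1}(C_n)\subseteq A_n\subseteq F^{-1}(\overline{C_n}).$$
So the $A_n$ form a decreasing sequence of compact connected sets. Their intersection, which is $F^{-1}([a,b])$, is therefore connected. Taking $a=b$ gives (3). In general, $F(M)\cap[a,b]$ is connected and contains $a$ and $b$, so it is the whole segment. This gives (2).
\end{proof}

Since preimages of segments are connected, $F$ has property \eqref{property}.

\begin{remark}
For $d=1$ and $H_1=G$, Theorem \ref{main} says that $s\circ\Phi$ has convex image and connected fibres when $\Phi$ is proper. These parts of the non-abelian convexity theorem \cite{kirwan3,lmtw} are thus consequences of the argument above, and were not used in it.
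\end{remark}

\begin{remark}
As in \cite{lane}, we took the $H_k$ to be compact, so that $T'$ is a torus. Statements (2) and (3) hold for arbitrary subalgebras satisfying \eqref{condition}. Replacing each $H_k$ by its closure preserves \eqref{condition} and only enlarges the centre of $\fh_k$. The original map $F$ is then a linear projection of the new one. So the new map is proper if $F$ is, and property \eqref{property} descends from it to $F$.
\end{remark}

\section{An Example}\label{s:example}

Lane left open whether $F$ must be open onto its image \cite[Remark 5]{lane}. It need not be, even for compact $M$. The example below is a compact variant of Knop's observation \cite[\S2]{knop} that the momentum map of $T^*S^2$ is not open.

\begin{example}
Let $SO(3)$ act diagonally on the product $M=S^2\times S^2$ of unit spheres, with $\Phi(x,y)=x+y\in\mathbb R^3$. The subalgebras $\mathbb Re_3\subseteq\mathfrak{so}(3)$ give
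$$F(x,y)=\big(\langle x+y,e_3\rangle,\,|x+y|\big),\qquad F(M)=\{(a,b):|a|\leq b\leq2\}.$$
The unit vector $n=(x-y)/|x-y|$ is orthogonal to $x+y$. On a neighbourhood $V$ of $(e_3,-e_3)$ it satisfies $|n-e_3|<\frac12$, so there
$$|\langle x+y,e_3\rangle|=|\langle x+y,e_3-n\rangle|\leq\tfrac12|x+y|.$$
Thus $F(V)$ contains $(0,0)$ but no point $(b,b)$ with $b>0$, and it is not a neighbourhood of $(0,0)$ in $F(M)$. So openness, unlike property \eqref{property}, does not pass from $\cU$ to $M$.
\end{example}

\begin{thebibliography}{99}

\bibitem{atiyah} M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{ab} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{austin-braam} D.~M. Austin and P.~J. Braam, \emph{Morse--Bott theory and equivariant cohomology}, The Floer Memorial Volume, Progr. Math. 133, Birkh\"auser, 1995, 123--183.

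\bibitem{bk} C.~Bjorndahl and Y.~Karshon, \emph{Revisiting Tietze--Nakajima: local and global convexity for maps}, Canad. J. Math. \textbf{62} (2010), 975--993.

\bibitem{dk} J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie Groups}, Springer, 2000.

\bibitem{feher} L.~Feh\'er, \emph{Collective superintegrable systems from the Guillemin--Sternberg torus action}, arXiv:2608.01878.

\bibitem{gs-convexity} V.~Guillemin and S.~Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

\bibitem{gs} V.~Guillemin and S.~Sternberg, \emph{The Gelfand--Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. \textbf{52} (1983), 106--128.

\bibitem{hnp} J.~Hilgert, K.-H. Neeb and W.~Plank, \emph{Symplectic convexity theorems and coadjoint orbits}, Compositio Math. \textbf{94} (1994), 129--180.

\bibitem{hl} B.~Hoffman and J.~Lane, \emph{Stratified gradient Hamiltonian vector fields and collective integrable systems}, arXiv:2008.13656.

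\bibitem{kirwan} F.~Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{kirwan3} F.~Kirwan, \emph{Convexity properties of the moment mapping, III}, Invent. Math. \textbf{77} (1984), 547--552.

\bibitem{knop} F.~Knop, \emph{Convexity of Hamiltonian manifolds}, J. Lie Theory \textbf{12} (2002), 571--582.

\bibitem{lane} J.~Lane, \emph{Convexity and Thimm's trick}, Transform. Groups \textbf{23} (2018), 963--987. Numbering follows arXiv:1509.07356.

\bibitem{lmtw} E.~Lerman, E.~Meinrenken, S.~Tolman and C.~Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

\bibitem{lt} E.~Lerman and S.~Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4201--4230.

\bibitem{paradan} P.-E. Paradan, \emph{Formules de localisation en cohomologie \'equivariante}, Compositio Math. \textbf{117} (1999), 243--293.

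\bibitem{thimm} A.~Thimm, \emph{Integrable geodesic flows on homogeneous spaces}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 495--517.

\end{thebibliography}

\end{document}
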